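\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\RP}{RP}
\DeclareMathOperator{\ILS}{ILS}
\DeclareMathOperator{\df}{def}
\newcommand{\Z}{\mathbb Z}

\title{Latin squares with disjoint subsquares of arbitrary orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem of Fuchs asks for which partitions $(h_1\dots h_k)$ of $n$ there is a latin square of order $n$ with pairwise disjoint subsquares of orders $h_1,\dots,h_k$. We solve this problem completely, together with its extension to $n\geq h_1+\dots+h_k$. The square exists if and only if $k$ explicit quadratic inequalities hold, and these are found by repeatedly replacing the two largest parts by their difference. When the square does not exist, the same calculation gives the exact number of cells that must be left empty. It follows that the existence of a rational outline square is always sufficient.
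\end{abstract}

\section{Preliminaries}

A \emph{latin square} of order $n$ is an $n\times n$ array on $n$ symbols with no symbol repeated in a row or a column. In a \emph{partial latin square}, cells may also be empty. A \emph{subsquare} of order $h$ consists of $h$ rows and $h$ columns whose $h^2$ common cells are all filled, using only $h$ symbols. Two subsquares are \emph{disjoint} when no row, column or symbol belongs to both.

An \emph{incomplete latin square} $\ILS(n;h_1\dots h_k)$ is a latin square of order $n$ that has pairwise disjoint subsquares of orders $h_1,\dots,h_k$. When $n=h_1+\dots+h_k$ it is called a \emph{realization} of the partition, and is written $\RP(h_1\dots h_k)$. Parts are listed in non-increasing order unless we say otherwise, exponents indicate repeated parts, and $[k]=\{1,\dots,k\}$.

The question of which partitions have realizations goes back to a problem of Fuchs on quasigroups with disjoint subquasigroups \cite{KD}. It was answered for $k\leq4$ by Heinrich \cite{H77} and for $k=5$ by Kemp \cite{K5}, following partial results in \cite{Col,KMS}. It has also been answered for parts of at most two sizes \cite{DP,H82,KS}, and when all but two parts are equal \cite{KL1}. For arbitrary $k$, Colbourn \cite{Col} gave two necessary conditions. Kemp and Lefevre \cite{KL1} found a common strengthening of them using rational outline squares, and raised the possibility that a rational outline square always guarantees a realization. In \cite{KL2} they proved Colbourn's conjecture that $h_1=h_2=h_3$ is sufficient. For incomplete latin squares, Kemp \cite{K26} settled the case $k\leq3$ and showed that $n\geq h_1+\sum_{i=1}^k h_i$ is sufficient.

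Of these results, our proof needs only the next two.

\begin{theorem}[\cite{DP}]\label{thm:one}
An $\RP(a^k)$ exists for all $a\geq1$ and $k\geq3$.
\end{theorem}

\begin{theorem}[\cite{H82,KS}]\label{thm:two}
Let $a>b>0$, $k\geq5$ and $0<s<k$. An $\RP(a^sb^{k-s})$ exists if and only if $s\geq3$ or $a\leq(k-2)b$.
\end{theorem}

In this paper we determine existence in every case. The answer is expressed through the differencing operation, which Karmarkar and Karp \cite{KK} introduced as a heuristic for number partitioning.

\begin{definition}\label{def:def}
A \emph{type} of order $n$ is $T=(h_1\dots h_k;h_0)$, where $h_1\geq\dots\geq h_k>0$ are its \emph{parts}, $h_0\geq0$, and $n=h_0+h_1+\dots+h_k$. Start with the list $L_1=(h_1,\dots,h_k)$. For $1\leq i<k$, let $a_i\geq b_i$ be the two largest entries of $L_i$, and let $r_i$ be $h_0$ plus the sum of the other entries. Put
\[
\tau_i=b_i(r_i-a_i),
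\]
and obtain $L_{i+1}$ by replacing $a_i$ and $b_i$ with the single entry $a_i-b_i$. The list $L_k$ has one entry $a_k$, and we put $\tau_k=h_0(h_0-a_k)$. The \emph{deficiency} of $T$ is
\[
\df(T)=\max_{0\leq s\leq k}\ \bigl(-\tau_1-\dots-\tau_s\bigr),
\]
where the empty sum is $0$.
\end{definition}

Entries equal to zero have no effect on the deficiency, and parts of size zero are discarded whenever they arise.

\begin{theorem}\label{thm:main}
Let $T=(h_1\dots h_k;h_0)$ be a type of order $n$. An $\ILS(n;h_1\dots h_k)$ exists if and only if
\[
\tau_1+\dots+\tau_s\geq0\qquad\text{for all }s\in[k].
\]
More precisely, among the partial latin squares of order $n$ with pairwise disjoint subsquares of orders $h_1,\dots,h_k$, the least number of empty cells is $2\df(T)$.
\end{theorem}

Fuchs' problem is the case $h_0=0$. For example, the partition $(20,19,10,8,1^4)$ from \cite{KL1} has $\tau_1=38$ and $\tau_2=-40$, so it has no realization. With one more part of size $1$, the sequence becomes $57,-32,3,3,1,-1,0,0,0$, and a realization exists.

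We work throughout with Hilton's outline squares, written as multisets of (row, column, symbol) triples. The three coordinates are called \emph{positions} and are numbered by $\Z_3$.

\begin{theorem}[\cite{Hil}]\label{thm:hilton}
Let $p_1,\dots,p_s$ be positive integers with sum $N$. Let $O$ be a multiset of triples from $[s]$ in which, for any two positions, each ordered pair $(x,y)$ occurs exactly $p_xp_y$ times. Then there is a latin square of order $N$ whose rows, columns and symbols can each be divided into groups of sizes $p_1,\dots,p_s$, so that recording the three group numbers of every entry gives $O$.
\end{theorem}

\begin{definition}
The \emph{indices} of a type $T$ are those $l\in\{0,\dots,k\}$ with $h_l>0$. A \emph{vertex} is a pair $(i,l)$, where $i$ is a position and $l$ is an index. There is an \emph{arc} from $(i,x)$ to $(i+1,y)$ of \emph{capacity} $h_xh_y$, except that the capacity is $0$ when $x=y\neq0$. A triple $(x_0,x_1,x_2)$ of indices passes through the three vertices $(i,x_i)$ and uses the three arcs between them.

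A \emph{packing} of $T$ is a multiset of triples that uses no arc more often than its capacity. The \emph{degree} of a vertex is the number of triples through it. The \emph{leave} is the multiset of arcs formed by the unused capacity, and a \emph{decomposition} is a packing with empty leave. For distinct indices $x,y$, the \emph{hexagon} $H(x,y)$ consists of the six arcs joining a vertex of index $x$ and a vertex of index $y$.
\end{definition}

\begin{lemma}\label{lem:lift}
A partial latin square of order $n$ with disjoint subsquares of orders $h_1,\dots,h_k$ and $e$ empty cells gives a packing of $T$ whose leave has $3e$ arcs. Conversely, a packing whose leave is a sum of $D$ hexagons gives such a partial latin square with $2D$ empty cells. In particular, an $\ILS(n;h_1\dots h_k)$ exists if and only if $T$ has a decomposition.
\end{lemma}
\begin{proof}
For the first statement, label the rows, columns and symbols of the $l$th subsquare by $l$, and all others by $0$. The entries outside the subsquares form the packing.

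For the converse, introduce an index $\infty$ of size $n$. Add $h_l^2$ copies of $(l,l,l)$ for each $l\in[k]$, and complete each arc of the leave to a triple with $\infty$. If $\ell$ arcs of the leave enter $(i,l)$, then $\ell$ also depart from it, and we add $nh_l-\ell$ triples with $l$ in position $i$ and $\infty$ in the other two. Finally add $2D$ copies of $(\infty,\infty,\infty)$. Theorem~\ref{thm:hilton} gives a latin square of order $2n$, from which we delete the rows, columns and symbols of the group $\infty$.
\end{proof}

It is often convenient to leave out the triples that contain the index $1$. Put
\[
m=n-2h_1,\qquad t_0=h_0m,\qquad t_l=h_l(m-h_l)\quad(2\leq l\leq k).
\]
A \emph{system} is a packing that avoids the index $1$ and in which, for each index $l\neq1$, all three vertices $(i,l)$ have the same degree $t_l+\varepsilon_l$, with $\varepsilon_l\geq0$. We call $\varepsilon_l$ the \emph{excess} of $l$, and call the system \emph{exact} if every excess is zero. In this definition and the next lemma, $h_1$ need not be the largest part and may be zero.

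\begin{lemma}\label{lem:system}
A system extends to a packing with leave $\sum_{l\neq1}\varepsilon_lH(1,l)$. Conversely, the triples of a decomposition that avoid the index $1$ form an exact system.
\end{lemma}
\begin{proof}
For $l\neq1$, the arcs from $(i,l)$ to vertices of index other than $1$ have total capacity $t_l+h_1h_l$, and so do the corresponding arcs into $(i,l)$. A system therefore leaves $h_1h_l-\varepsilon_l$ of this capacity unused in each direction. Complete every unused arc that avoids the index $1$ to a triple with the index $1$. The converse follows from the same count.
\end{proof}

We also use two standard results on bipartite graphs.

\begin{theorem}[\cite{dW}]\label{thm:dw}
For every $q\geq1$, the edges of a bipartite multigraph can be coloured with $q$ colours so that the numbers of edges of any two colours differ by at most one, both at every vertex and in total.
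\end{theorem}

\begin{theorem}[Gale--Ryser, see \cite{Rys}]\label{thm:gr}
Let $f_1\geq\dots\geq f_N$ and $s_1,\dots,s_K$ be non-negative integers with $\sum f_x=\sum s_i$. If $f_1+\dots+f_q\leq\sum_i\min(q,s_i)$ for all $q\in[N]$, then there are subsets of $[N]$ of sizes $s_1,\dots,s_K$ such that each $x$ lies in exactly $f_x$ of them.
\end{theorem}

Section~2 shows that the inequalities of Theorem~\ref{thm:main} are necessary. Section~3 constructs the squares with $n\geq2(h_1+h_2)$. Section~4 reduces every other type to these by differencing.

\section{Signed weights}

The necessary condition comes from weighting the arcs so that no triple has negative weight.

\begin{lemma}\label{lem:lower}
The leave of every packing of $T$ has at least $6\df(T)$ arcs. This remains true if triples may have non-negative real multiplicities.
\end{lemma}
\begin{proof}
Fix $s\in[k]$. We follow the first $s$ steps of Definition~\ref{def:def}, keeping signs $\eta_x=\pm1$ and disjoint classes of indices, so that the entries of the current list are the sums $\sum_{x\in K}\eta_xh_x$ over the classes $K$. Initially all signs are positive, each $x\in[k]$ forms its own class, and $0$ is in no class. Step $i<k$ reverses the signs in the class of $b_i$ and unites it with the class of $a_i$. Step $k$ puts $0$ into the one remaining class, with a negative sign. Let $q_i$ be the value after $i$ steps of
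\[
\Bigl(\sum_{x=0}^k\eta_xh_x\Bigr)^2-4\sum_K\Bigl(\sum_{x\in K}\eta_xh_x\Bigr)^2 .
\]
For $i<k$ we have $q_{i-1}-q_i=(a_i+b_i+r_i)^2-(a_i-b_i+r_i)^2-8a_ib_i=4\tau_i$. Also $q_{k-1}-q_k=(a_k+h_0)^2-4a_k^2+3(a_k-h_0)^2=4\tau_k$.

Using the signs and classes after $s$ steps, give an arc with indices $x,y$ the weight
\[
w(x,y)=\begin{cases}
\frac12(1-\eta_x\eta_y)+2\eta_x\eta_y&\text{if some class contains both $x$ and $y$,}\\
\frac12(1-\eta_x\eta_y)&\text{otherwise.}
\end{cases}
\]
The only negative weight is $-1$, and it occurs when $x$ and $y$ have opposite signs in one class. In that case $w(x,v)+w(y,v)=1$ for every index $v$. Hence the three arcs of any triple have non-negative total weight.

The total weight of all arcs, counted according to capacity, is
\[
3\Bigl(\sum_{x,y}w(x,y)h_xh_y-2\sum_{x=1}^kh_x^2\Bigr)=\tfrac32(q_0-q_s)=6(\tau_1+\dots+\tau_s).
\]
The leave has at most this weight, and so it has at least $-6(\tau_1+\dots+\tau_s)$ arcs.
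\end{proof}

The same weights give a necessary inequality for any choice of signs and classes. The condition of \cite{KL1} is the case of two classes $A\cup B$ and $C\cup D$, in the notation used there, with all other classes singletons and with negative signs on $A\cup D$.

We shall also need an upper bound on the deficiency.

\begin{lemma}\label{lem:upper}
For every type with $k\geq1$, we have $\df(T)\leq n^2/4$ and $\df(T)\leq h_1^2$.
\end{lemma}
\begin{proof}
If $k=1$, then $\df(T)\leq h_1^2/4$. For $k\geq2$, write $a=h_1$, $b=h_2$ and $r=n-a-b$, and let $T'$ be the type obtained by one differencing step. Then $\df(T)=\max\{0,\df(T')+b(a-r)\}$. If $r\geq a$, both bounds follow by induction. Otherwise induction gives
\[
\df(T)\leq\tfrac14(a-b+r)^2+b(a-r)=\tfrac14n^2-2br.
\]
The middle expression is also at most $(a-y)^2+y^2\leq a^2$, where $y=(a+b-r)/2$ lies between $0$ and $a$.
\end{proof}

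\section{Cyclic construction}

Call a partition of $n$ with at least two parts \emph{balanced} if any two of its parts have sum at most $n/2$. In this section we realize all balanced partitions. We begin with a lemma that allows a new index to be inserted into a packing, and which is used again in Section~4.

\begin{lemma}\label{lem:half}
Let $X$ be a multiset of $2w$ triples, and let $d(v)$ be the degree of the vertex $v$ in $X$. Suppose that $d(v)$ is even for every vertex in position $0$. Then the $6w$ arcs used by $X$ contain a sub-multiset $Y$, with $w$ arcs between each two positions, such that every vertex $v$ meets exactly $d(v)$ arcs of $Y$. At most $\lceil d(v)/2\rceil$ of these enter $v$, and at most $\lceil d(v)/2\rceil$ depart from $v$.
\end{lemma}
\begin{proof}
Split each $v$ into $v^-$, which receives the incoming arcs, and $v^+$, which receives the outgoing arcs. If $d(v)$ is odd, add a new vertex $v^\circ$ adjacent to $v^-$ and $v^+$. All degrees in the resulting multigraph are even. It is bipartite: one side consists of the $v^+$ in position $0$, the $v^\circ$ in position $1$, and the $v^\pm$ in position $2$.

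By Theorem~\ref{thm:dw}, colour the edges red and blue so that exactly half of the edges at each vertex are red, and let $Y$ consist of the red arcs. Each $v^\circ$ meets one red edge, so the statements about $v$ hold. The vertices of any one position meet $2w$ arcs of $Y$ in total, which forces $w$ arcs between each two positions.
\end{proof}

For the rest of this section $h_0=0$. Write the partition as $P=(a,g_1,\dots,g_p)$, where $a=h_1$ and $g_1\geq\dots\geq g_p$, and set $g_i=0$ for $i>p$. Put
\[
m=\sum_ig_i-a,\qquad M=\Bigl\lfloor\frac{m-1}2\Bigr\rfloor,\qquad\rho_j=\sum_{i>j}g_i .
\]
The next lemma enlarges several parts at once by adding an outline array to a smaller realization. This way of building realizations comes from \cite{KL1,KL2}, where the parts that are enlarged are all equal.

\begin{lemma}\label{lem:inc}
Let $j$ be odd, with $3\leq j\leq p$ and $a\geq j-2$. Suppose that $\lambda=g_{j-1}+g_j-1\geq2$, that $2\rho_j\leq jM$, and that
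\begin{equation}\label{eq:load}
m-1-\lfloor2\rho_j/j\rfloor\leq(j-1)\lambda .
\end{equation}
If $P^-=(a-j+2,\ g_1-1,\dots,g_j-1,\ g_{j+1},\dots,g_p)$ has a realization, then so does $P$.
\end{lemma}
\begin{proof}
Take an exact system for $P^-$ that omits the part $a-j+2$. Its parameter is $m-2$. Identify the indices of $g_1,\dots,g_j$ with $\Z_j$, and call the indices of $g_{j+1},\dots,g_p$ the \emph{tail}. To obtain an exact system for $P$, we must raise the degrees by $m-1$ on $\Z_j$, and by $2g_v$ at a tail index of size $g_v$. The additional capacity is at least $\lambda$ on arcs between distinct elements of $\Z_j$, and is $g_v$ on arcs between $\Z_j$ and that tail index.

For non-zero $d\in\Z_j$, let $C_d=\{(x,x+d,x+2d):x\in\Z_j\}$. Each class $C_d$ passes once through every vertex with index in $\Z_j$. Since $j$ is odd, the $j-1$ classes together use each arc between distinct elements of $\Z_j$ once.

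Write $2\rho_j=fj+e$ with $0\leq e<j$. The inequality $2\rho_j\leq jM$ gives $m-1-f\geq f$, and gives $m-1-f\geq f+2$ if $e>0$. By \eqref{eq:load} we can choose $m-1-f$ classes, none more than $\lambda$ times. If $e>0$, include two copies of $C_1$, select $e$ triples of $C_1$, mark them in one copy and delete them from the other. In all cases, mark every triple in $f$ further chosen classes. There are now $2\rho_j$ marked triples, and every vertex with index in $\Z_j$ has degree $m-1$ if marked triples are counted twice.

Remove the marked triples. Between any two positions, their arcs form a bipartite multigraph with $2\rho_j$ edges and maximum degree $\lceil2\rho_j/j\rceil\leq\rho_j$. If $\rho_j>0$, Theorem~\ref{thm:dw} splits it into $\rho_j$ matchings of size two. Give $g_v$ of these matchings to the tail index of size $g_v$, and complete their arcs to triples by placing that index in the third position. Each marked triple has then been replaced by two triples at each of its vertices, and all degrees and capacities are as required.
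\end{proof}

\begin{theorem}\label{thm:bal}
Every balanced partition has a realization.
\end{theorem}
\begin{proof}
We use induction on the order, and then on the number of parts. A balanced partition has at least four parts, and if it has exactly four then they are equal. Theorems~\ref{thm:one} and~\ref{thm:two} therefore cover all balanced partitions with at most two part sizes. So assume that $P$ has at least three sizes. Then $a\geq3$, $g_1\geq2$, $g_p<g_1$ and $m\geq2g_1\geq4$.

Suppose that three or more of the $g_i$ form a partition that has a realization and has order at most $m/2$. Merging them gives a balanced partition with fewer parts. We can realize it by induction and then replace the merged subsquare. So we may assume that this does not happen, which has two consequences.
\begin{enumerate}
\item[(M1)] If three of the $g_i$ are equal to $g>0$, then $6g>m$.
\item[(M2)] If $g_i>0$ and $10g_i\leq m+2$, then $\rho_{i-1}<4g_i$.
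\end{enumerate}
For (M2), note that otherwise the shortest run $g_i,g_{i+1},\dots$ with sum at least $4g_i$ is balanced and has sum at most $5g_i-1\leq m/2$.

Let $j\geq3$ be the least odd integer such that
\begin{equation}\label{eq:j}
2\rho_j\leq jM\qquad\text{and}\qquad2g_{j+1}\leq m-2.
\end{equation}
Since $2g_p\leq m-2\leq2M$, the odd one of $p-1$ and $p$ satisfies \eqref{eq:j}, and so $j\leq p$.

Except in Case~2, we apply Lemma~\ref{lem:inc} to a balanced $P^-$. Let $a'=a-j+2$, let $g'\geq g''$ be the two largest of the other parts of $P^-$, and let $\rho'$ be the sum of the rest. The order of $P^-$ is $2a'+m-2=2(g'+g''+\rho')-(m-2)$, and \eqref{eq:j} gives $2g'\leq m-2$. Hence $P^-$ is balanced if $a'\geq g''$. It is also balanced if $a'\geq0$ and $\rho'\geq M$.

\medskip\noindent\emph{Case 1: $j=3$.}
Here $\rho_3=m+(a-g_1)-g_2-g_3$, so $\lambda\geq m-1-\rho_3$. Also $\lceil4\rho_3/3\rceil\leq2M\leq m-1$. Thus
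\[
2\lambda\geq2(m-1)-2\rho_3\geq m-1-\lfloor2\rho_3/3\rfloor,
\]
which is \eqref{eq:load}. If $\lambda=1$, then $g_2=1$ and so $a>g_1$, giving $\rho_3\geq m-1$, contrary to \eqref{eq:j}. Finally, $a'=a-1\geq g''$ unless $g_1=\dots=g_5=a$. In that event $P^-$ has order at least $6a-4\geq4a$ and is still balanced.

\medskip\noindent\emph{Case 2: $j\geq5$ and $m\leq5$.}
Here $g_1=2$ and $g_p=1$. The partition $(a-2,g_2,\dots,g_p)$ has order $2(a-2)+m$, and so it is balanced unless $a=3$ and $g_2=g_3=2$. In that event $\rho_3=m-3$ and $g_4=1$, which would give $j=3$.

So take an exact system for this partition, omitting the part $a-2$. Its parameter is again $m$, and its degrees are $m-1$ for parts of size $1$ and $2(m-2)$ for parts of size $2$. By pairing the triples at each vertex in position $0$, we obtain disjoint pairs containing at least $(m-2)\rho_1\geq4(m-2)$ triples. Let $X$ consist of $2(m-2)$ such pairs. Remove $X$, and complete the arcs given by Lemma~\ref{lem:half} with the index of $g_1$. This index gets degree $2(m-2)$, and the other degrees are unchanged. An arc between it and a part of size $1$ or $2$ is used at most $2$ or $3$ times respectively. We have an exact system for $P$.

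\medskip
In the remaining cases $j\geq5$ and $m\geq6$, so $M\geq2$. If $g_{j-1}=1$, then (M1) gives $\rho_{j-2}=2$, and $j-2$ satisfies \eqref{eq:j}. Hence $g_{j-1}\geq2$ and $\lambda\geq2$. By the choice of $j$, one of the following two cases holds.

\medskip\noindent\emph{Case 3: $2g_{j-1}\geq m-1$.}
Then $g_1=\dots=g_{j-1}=g$, where $g=\lfloor m/2\rfloor\geq3$. So $(j-1)\lambda\geq4g\geq m$, which gives \eqref{eq:load}. Also $a\geq(j-1)g+1-m\geq(j-3)g$, and hence $a'\geq(j-3)(g-1)-1\geq g\geq g''$.

\medskip\noindent\emph{Case 4: $2\rho_{j-2}\geq(j-2)M+1$.}
Put $G=g_{j-1}+g_j\geq3$ and $y=g_{j+1}$. We claim that
\begin{equation}\label{eq:G}
7M+23<18G.
\end{equation}
If $G=2y$, then $y\geq2$ and (M1) gives $M\leq3y-1$, so $7M+23\leq21y+16<18G$. Otherwise $G\geq2y+1$. If $10y>m+2$, then $M\leq5y-2$, so $7M+23\leq35y+9<18G$. If $10y\leq m+2$, then $\rho_j\leq4y\leq2G-2$ by (M2). Then $3M+1\leq2\rho_{j-2}\leq6G-4$, so $M\leq2G-2$ and $7M+23\leq14G+9<18G$. This proves \eqref{eq:G}.

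Since $m-1\leq2M+1$ and $2\rho_j\geq(j-2)M+1-2G$, the left side of \eqref{eq:load} is at most
\[
M+2+\frac{2M+2G-2}{j}\leq\frac{7M+2G+8}{5}<4G-3.
\]
Being an integer, it is at most $4\lambda$, and so \eqref{eq:load} holds.

It remains to check that $P^-$ is balanced. If $j\geq7$, then $2\rho_{j-2}\geq5M+1\geq4M+3$, so $\rho_{j-2}\geq m$. Hence $a'\geq\sum_{i\leq j-2}(g_i-1)\geq g_1$. Now let $j=5$, so that $a'=a-3\geq0$. If $g_2>g_6$, then $\rho'=g_3+\rho_3-3\geq\rho_3-1\geq M$. If $g_2=g_6=g$, then $3\rho_3\geq(3M+1)+3g$, and so $\rho'\geq g+\rho_3-5\geq M+2g-4\geq M$.
\end{proof}

\begin{corollary}\label{cor:bal}
If $n\geq2(h_1+h_2)$, where a missing part is read as $0$, then the type $T$ has a decomposition and $\df(T)=0$.
\end{corollary}
\begin{proof}
If $k\geq2$, apply Theorem~\ref{thm:bal} to $(h_1\dots h_k1^{h_0})$. If $k\leq1$, then $h_0(h_0-h_1)$ copies of $(0,0,0)$ form an exact system. Lemma~\ref{lem:lower} gives $\df(T)=0$.
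\end{proof}

\section{Differencing construction}

We return to a general type $T$, and write $t^+=\max(t,0)$. The parts with $2h_l>m$ will first be represented by a single placeholder $*$, and then separated.

\begin{definition}
Let $B$ be a non-empty subset of $\{2,\dots,k\}$, let $c=\min_{l\in B}h_l$, and let $S$ be the set of indices outside $B\cup\{1\}$. A \emph{$(\pi,\sigma)$-draft} for $B$ is a multiset of triples with entries in $S\cup\{*\}$ such that:
\begin{enumerate}
\item[(D1)] no arc between indices in $S$ is used more often than its capacity;
\item[(D2)] each vertex $(i,v)$ with $v\in S$ lies in exactly $t_v$ triples, and for each $i'\neq i$ at most $ch_v$ of these have a star in position $i'$;
\item[(D3)] for each $i$, exactly $\pi$ triples have their only star in position $i$, and exactly $\sigma$ triples have their only element of $S$ in position $i$; no triple has three stars.
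\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:fill}
Let $0<m<2c$, and suppose that there is a $(\pi,\sigma)$-draft for $B$. Suppose also that $\pi+\sigma\geq t_l$ for all $l\in B$, that $\sigma\leq c^2$, and that $\sigma=0$ if $|B|=1$. Then there is a system with excess zero on $S$ and with
\begin{equation}\label{eq:fill}
\sum_{l\in B}(t_l+\varepsilon_l)=\max\Bigl\{\pi+2\sigma,\ \sum_{l\in B}t_l^+\Bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
The hypotheses allow us to choose integers $\delta_l$ with $t_l^+\leq\delta_l\leq\pi+\sigma$ whose sum is the right side of \eqref{eq:fill}. Write this sum as $\pi+2\sigma+\omega$. We shall give each $l\in B$ degree $\delta_l$, never repeating an element of $B$ within a triple.

Arcs between two elements of $B$ need no further attention. If $\omega>0$, then $\delta_l=t_l^+\leq m^2/4<c^2$ for all $l\in B$. If $\omega=0$, we shall only fill in the stars, so such an arc is used at most $\sigma\leq c^2$ times.

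If $|B|=1$, then $\omega=0$ and we replace every star by the element of $B$. Otherwise let $\delta_\alpha\geq\delta_\beta$ be the two largest of the $\delta_l$, and let $\kappa$ be the sum of the others.

\medskip\noindent\emph{Case 1: $\omega\leq3\kappa$.}
We have $3\delta_\alpha\leq3\pi+3\sigma+\omega$ and $3(\delta_\alpha+\delta_\beta)\leq3\pi+6\sigma+2\omega$. By Theorem~\ref{thm:gr} there are subsets of $B$, of which $3\pi$ have size one, $3\sigma$ have size two and $\omega$ have size three, such that each $l$ lies in $3\delta_l$ of them.

Form their incidence graph with $B$. Merge the sets of size one in groups of three, and join each set of size two to one new vertex. Every vertex on the side of the sets now has degree three, and all other degrees are divisible by three. Colour the edges with $\Z_3$ by Theorem~\ref{thm:dw}, and read colours as positions. Each $l$ receives each position $\delta_l$ times. For each $i$, exactly $\pi$ sets of size one occupy position $i$, and exactly $\sigma$ sets of size two miss position $i$. Use these sets to fill the stars, and add the sets of size three as new triples. By (D2), the arcs between $B$ and $S$ are within capacity.

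\medskip\noindent\emph{Case 2: $\omega>3\kappa$.}
For each $l\in B\setminus\{\alpha,\beta\}$, add $\delta_l$ copies of each of the three cyclic shifts of $(\alpha,\beta,l)$. We must still place $\alpha$ and $\beta$ a further $\delta_\alpha-\kappa$ and $\delta_\beta-\kappa$ times in each position. Put $\omega'=\omega-3\kappa$. These two numbers have sum $\pi+2\sigma+\omega'$, and each is at most $\pi+\sigma$. They therefore equal $\sigma+\omega'+y_\alpha$ and $\sigma+\omega'+y_\beta$, where $y_\alpha,y_\beta\geq0$ and $y_\alpha+y_\beta=\pi-\omega'$. Proceed as follows.
\begin{enumerate}
\item In each triple whose only element of $S$ is in position $i$, put $\alpha$ in position $i+1$ and $\beta$ in position $i+2$.
\item Choose $\omega'$ triples whose only star is in position $0$. Split each chosen triple $(*,v,v')$ into $(\alpha,v,\beta)$ and $(\beta,\alpha,v')$.
\item Let $s_v$ be the number of split triples through $(1,v)$, and let $p_v$ be the number of triples through $(1,v)$ whose only star is in position $2$. Put $\alpha$ into $\omega'$ of the triples whose only star is in position $2$, including at least $\min(s_v,p_v)$ through each $(1,v)$. This is possible because $\sum s_v=\omega'\leq\pi$.
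\item In the same way, using the vertices $(2,v')$, put $\beta$ into $\omega'$ of the triples whose only star is in position $1$.
\item In each position $\pi-\omega'$ stars remain. Replace $y_\alpha$ of them by $\alpha$ and $y_\beta$ of them by $\beta$.
\end{enumerate}
All degrees are now correct. The only arcs between $B$ and $S$ whose use is not directly bounded by (D2) are those from $(1,v)$ to $(2,\beta)$ and from $(1,\alpha)$ to $(2,v')$. Suppose that $\sigma_v$ triples of the draft through $(1,v)$ have two stars. The arc from $(1,v)$ to $(2,\beta)$ is used at most
\[
\sigma_v+s_v+p_v-\min(s_v,p_v)=\max(\sigma_v+s_v,\ \sigma_v+p_v)
\]
times. This is at most $ch_v$, by (D2) applied to positions $0$ and $2$. The other arcs are handled symmetrically.
\end{proof}

We can now construct packings that meet the bound of Lemma~\ref{lem:lower}. The induction requires control over where the leave lies.

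\begin{theorem}\label{thm:pack}
Every type $T$ with $k\geq1$ has a packing with leave $\sum_{l\neq1}\varepsilon_lH(1,l)$, where $\sum_{l\neq1}\varepsilon_l=\df(T)$, and where $\varepsilon_l=0$ for each $l\geq2$ with $2h_l\leq m$.
\end{theorem}
\begin{proof}
We use induction on $n$. By Lemma~\ref{lem:system}, it is enough to find a system with these excesses. As long as $h_1-h_2-\dots-h_l\geq0$, step $l-1$ of the differencing subtracts $h_l$ from $h_1-h_2-\dots-h_{l-1}$, and so $\tau_{l-1}=t_l$.

If $m\leq0$, this holds for all $l\leq k$, and also $\tau_k=t_0$. None of these numbers is positive, so $\df(T)=-\sum_{l\neq1}t_l$ and the empty system will do. If $m>0$ and either $k=1$ or $2h_2\leq m$, use Corollary~\ref{cor:bal}. So assume that $0<m<2h_2$.

Let $j\geq2$ be the largest index such that $2h_j>m$ and
\[
z=h_1-h_2-\dots-h_j\geq0.
\]
Let $R$ be the set of indices outside $[j]$, so that $\sum_{v\in R}h_v=m+z$. Let $T'$ be the type of order $m+2z$ obtained from $T$ by deleting $h_2,\dots,h_j$ and giving the index $1$ the size $z$. Put $D=\df(T')$. Since $t_2\leq\dots\leq t_j$, Definition~\ref{def:def} gives
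\begin{equation}\label{eq:target}
\df(T)=\max\Bigl\{D,\ \sum_{l=2}^jt_l^+\Bigr\}-\sum_{l=2}^jt_l .
\end{equation}

Write $h=h_{j+1}$, with $h=0$ if $j=k$. If $h\leq z$, then $2h\leq m$ by the choice of $j$. In this case Corollary~\ref{cor:bal} gives a decomposition of $T'$, and $D=0$. If $h>z$, then $h$ is a largest part of $T'$, and induction gives a packing of $T'$ with leave
\begin{equation}\label{eq:leave}
\zeta H(j+1,1)+\sum_{v\in R\setminus\{j+1\}}\ell_vH(j+1,v),\qquad\zeta+\sum_v\ell_v=D.
\end{equation}
The parameter of $T'$ is then $m+2z-2h$, so $\zeta=0$ whenever $2h\leq m$. When $h\leq z$, we take $\zeta$ and all $\ell_v$ to be zero.

In either case, let $F$ consist of the triples of this packing that avoid the index $1$. We count the used arcs departing from a vertex, and subtract the triples that contain the index $1$. This shows that the degree in $F$ is
\begin{equation}\label{eq:deg}
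t_v-\ell_v\quad\text{for }v\in R\setminus\{j+1\},\qquad t_{j+1}-D+2\zeta\quad\text{for the index }j+1\text{ (if $j<k$)}.
\end{equation}

\medskip\noindent\emph{Case 1: $2h>m$.}
Then $h>z$. Take $B=\{2,\dots,j+1\}$, so that $c=h$ and $S=R\setminus\{j+1\}$. Replace the index $j+1$ by a star throughout $F$. At each vertex $(i,v)$ with $v\in S$, add $\ell_v$ triples that have stars in both other positions. Each arc between the indices $j+1$ and $v$ was used at most $ch_v-\ell_v$ times, so \eqref{eq:deg} shows that this is a draft, with
\[
\pi=t_{j+1}-D+2\zeta,\qquad\sigma=D-\zeta.
\]
We have $\pi+\sigma\geq t_{j+1}\geq t_l$ for all $l\in B$. Also $\sigma\leq D\leq c^2$, by Lemma~\ref{lem:upper}. Since $\pi+2\sigma=t_{j+1}+D$, Lemma~\ref{lem:fill} gives a system whose degrees on $B$ have sum
\[
\max\Bigl\{t_{j+1}+D,\ \sum_{l=2}^{j+1}t_l^+\Bigr\}=t_{j+1}+\max\Bigl\{D,\ \sum_{l=2}^jt_l^+\Bigr\}.
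\]
This equality is clear if $t_{j+1}\geq0$. Otherwise every $t_l^+$ with $l\in B$ is zero, and $t_{j+1}+D=\pi+2\sigma\geq0$. By \eqref{eq:target}, the total excess is $\df(T)$, and it all lies on $B$.

\medskip\noindent\emph{Case 2: $2h\leq m$.}
Take $B=\{2,\dots,j\}$, so that $c=h_j$ and $S=R$. Here $\zeta=0$. Setting $\ell_{j+1}=D$ if $j<k$, every vertex with index $v\in R$ has degree $t_v-\ell_v$ in $F$, and $F$ has $\sum_{v\in R}t_v-2D$ triples.

Put $w=(t_j-D)^+$. We claim that $F$ contains a sub-multiset $X$ of $2w$ triples with even degree at every vertex in position $0$. We may assume that $w>0$, in which case $t_j>0$ and $m\geq3$. For each $v\in R$ we have
\[
t_v-1\geq h_v\Bigl(\frac m2-\frac2m\Bigr).
\]
Indeed, for $v\neq0$ the difference of the two sides is $(m/2-h_v)(h_v-2/m)\geq0$, and $t_0-1\geq h_0(m-1)$ if $0\in R$. Summing over $R$, and using $t_j<m^2/4$, gives
\[
\sum_{v\in R}(t_v-1)\geq\frac{m^2}2-2>2t_j-2.
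\]
Pair the triples of $F$ at each vertex in position $0$, leaving at most one unpaired at each vertex. More than $2t_j-2-2D=2w-2$ triples are paired. So there are at least $w$ pairs, which proves the claim.

Let $Y$ be given by Lemma~\ref{lem:half} for $X$. Next, list the $D$ hexagons of \eqref{eq:leave} with equal hexagons consecutive. Going along the list, take alternately the three arcs that enter the index $j+1$ and the three arcs that depart from it. This gives a multiset $Y'$ with $D$ arcs between each two positions. A vertex of index $v$ meets $\ell_v$ arcs of $Y'$, with at most $\lceil\ell_v/2\rceil$ in each direction.

Remove $X$ from $F$, and complete every arc of $Y$ and $Y'$ to a triple with a star. Then (D1) holds, and each vertex of index $v$ has degree $t_v$. If its degree in $X$ is $d$, then $d+\ell_v\leq t_v\leq mh_v<2ch_v$. So the number of its triples with a star in a given position is at most
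\[
\lceil d/2\rceil+\lceil\ell_v/2\rceil\leq\lfloor t_v/2\rfloor+1\leq ch_v.
\]
We therefore have a draft with $\sigma=0$ and $\pi=D+w=\max(D,t_j)$. Lemma~\ref{lem:fill} gives a system whose degrees on $B$ have sum $\max\{D,\sum_{l=2}^jt_l^+\}$. Again \eqref{eq:target} shows that the total excess is $\df(T)$, and it all lies on $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:lift} and~\ref{lem:lower}, every partial latin square with the given subsquares has at least $2\df(T)$ empty cells. By Theorem~\ref{thm:pack} and Lemma~\ref{lem:lift}, there is one with exactly $2\df(T)$. Finally, $\df(T)=0$ if and only if all the partial sums of the $\tau_i$ are non-negative.
\end{proof}

Existence can thus be decided with $O(k\log k)$ arithmetic operations and comparisons. No fixed number of the inequalities would be enough. Indeed, if $P$ is a partition of $n$, then adjoining two parts of size $n$ gives a partition with $\tau_1=0$ that reduces to $P$ in one step. So the first negative partial sum can occur arbitrarily late.

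The general existence theorems of \cite{KL2} and \cite{K26} are now short calculations. If $h_0\geq h_1$, then no $\tau_i$ is negative. If $h_1=h_2=h_3$, then $\tau_1=h_1(n-3h_1)$, and the next type has order $n-2h_1$ and largest part $h_1$. The shape of the leave in Theorem~\ref{thm:pack} shows that its deficiency is at most $h_1(n-3h_1)$, so $\df(T)=0$.

Finally, removing the diagonal triples from a rational outline square that respects the subsquares, in the sense of \cite{KL1,K26}, gives a decomposition with rational multiplicities. The following result therefore confirms the possibility raised in \cite{KL1}.

\begin{corollary}
For a type $T=(h_1\dots h_k;h_0)$ of order $n$, the following are equivalent:
\begin{enumerate}
\item an $\ILS(n;h_1\dots h_k)$ exists;
\item $T$ has a decomposition with non-negative rational multiplicities;
\item an $\ILS(qn;qh_1,\dots,qh_k)$ exists for some positive integer $q$.
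\end{enumerate}
\end{corollary}
\begin{proof}
The first statement implies the third, with $q=1$. The third implies the second, on dividing all multiplicities by $q^2$. The second gives $\df(T)=0$ by Lemma~\ref{lem:lower}, and so implies the first by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Col} C.~J. Colbourn, On a Latin square problem of Fuchs, \emph{Australas. J. Combin.} 71 (2018), 501--536.

\bibitem{DP} J. D\'enes and E. P\'asztor, Some problems on quasigroups (in Hungarian), \emph{Magyar Tud. Akad. Mat. Fiz. Oszt. K\"ozl.} 13 (1963), 109--118.

\bibitem{H77} K. Heinrich, Latin squares composed of four disjoint subsquares, in \emph{Combinatorial Mathematics V}, Lecture Notes in Math. 622, Springer, 1977, 118--127.

\bibitem{H82} K. Heinrich, Disjoint subquasigroups, \emph{Proc. London Math. Soc.} (3) 45 (1982), 547--563.

\bibitem{Hil} A.~J.~W. Hilton, The reconstruction of latin squares with applications to school timetabling and to experimental design, \emph{Math. Programming Stud.} 13 (1980), 68--77.

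\bibitem{KK} N. Karmarkar and R.~M. Karp, \emph{The differencing method of set partitioning}, Technical Report UCB/CSD 82/113, University of California, Berkeley, 1982.

\bibitem{KD} A.~D. Keedwell and J. D\'enes, \emph{Latin Squares and their Applications}, 2nd ed., Elsevier, 2015.

\bibitem{K5} T. Kemp, Realizations with five subsquares, arXiv:2406.00967.

\bibitem{K26} T. Kemp, Latin squares with non-partitioning disjoint subsquares, arXiv:2603.23894.

\bibitem{KL1} T. Kemp and J. Lefevre, Further results on latin squares with disjoint subsquares using rational outline squares, arXiv:2505.07252.

\bibitem{KL2} T. Kemp and J.~G. Lefevre, Latin squares with three disjoint subsquares of the same order, arXiv:2510.00364.

\bibitem{KMS} J. Kuhl, D. McGinn and M.~W. Schroeder, On the existence of partitioned incomplete Latin squares with five parts, \emph{Australas. J. Combin.} 74 (2019), 46--60.

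\bibitem{KS} J. Kuhl and M.~W. Schroeder, Latin squares with disjoint subsquares of two orders, \emph{J. Combin. Des.} 26 (2018), 219--236.

\bibitem{Rys} H.~J. Ryser, \emph{Combinatorial Mathematics}, Carus Mathematical Monographs 14, Mathematical Association of America, 1963.

\bibitem{dW} D. de Werra, Balanced schedules, \emph{INFOR} 9 (1971), 230--237.
\end{thebibliography}

\end{document}
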